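\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\con}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}

\begin{document}

\title[Plichko biduals and Radon--Nikod\'ym compacta]{On Plichko biduals and\\ unions of Radon--Nikod\'ym compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
From a ladder system on a stationary set we construct a Banach space which is not Plichko although its bidual is. This answers a question recorded by H\'ajek and Russo. If the stationary set does not reflect, then every subspace of smaller density lies in a complemented Plichko subspace. A second space, of density $\omega_1$, fails the separable complementation property while all its duals are $1$-Plichko.

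We also prove that the union of two Radon--Nikod\'ym compacta need not be Radon--Nikod\'ym compact. Both negative answers are obtained in ZFC.
\end{abstract}

\maketitle

\section{Introduction}

Much of the work on classes of nonseparable Banach spaces and of compact spaces concerns their stability under natural operations, see e.g.\ Kalenda \cite{Ka00}, Avil\'es and Kalenda \cite{AK10}, H\'ajek and Russo \cite{HR24}. We settle two questions of this kind. The definitions are recalled in sections 2 and 5.

\begin{problem}\label{p1}
Is a Banach space $X$ Plichko provided $X^{**}$ is Plichko?
\end{problem}

This is the analogue of a classical question on weakly compactly generated spaces. It is listed in \cite{HR24}, Problem 6.8, among the open cases of the heredity problem for Plichko spaces. Kubi\'s \cite{Ku07} found a subspace of a Plichko space which is not Plichko. His space contains $c_0$, so its bidual contains $\ell_\infty$ and is not Plichko either.

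\begin{problem}\label{p2}
Is a compact space Radon--Nikod\'ym compact provided it is the union of two closed Radon--Nikod\'ym compact subspaces?
\end{problem}

Matou\v{s}kov\'a and Stegall \cite{MS01} obtained positive answers under additional assumptions; see also \cite{AK10}. Such a union is an at most two-to-one continuous image of a Radon--Nikod\'ym compactum. Avil\'es and Koszmider \cite{AK13} proved that the class is not stable under arbitrary continuous images. We are not aware of an earlier answer for unions.

Our starting point is the method of Magidor and Plebanek \cite{MP16}, who built a compact space from a ladder system on a stationary set $S$; ladder systems had been used in the theory of $C(K)$ spaces by Pol \cite{Po79}. In \cite{MP16} the pressing-down lemma shows that the whole space is not Corson compact. If $S$ does not reflect, then the ladders below any given ordinal can be made disjoint, and so the small images of the space are Eberlein compact.

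In section 3 we attach to each ladder the space of integrable functions depending on the coordinates in that ladder, and we consider the kernel $X$ of the operator that adds up such functions. The pressing-down lemma shows that $X$ is not Plichko, and disjoint ladders give projectional skeletons on its small pieces. The dual of $X$ does not depend on the ladders at all: it is isomorphic to $\ell_\infty(\kappa)$. This solves Problem \ref{p1} in the negative. In section 4 we repeat the construction inside a long James space. The resulting space has the property that all its duals are $1$-Plichko, whichever equivalent norm it is given, so the isometric versions of Problem \ref{p1} fail as well.

In the final section we answer Problem \ref{p2} in the negative. Here we follow the scheme of \cite{AK13} and add to it a splitting governed by two mutually singular measures. When the construction is carried out over a stationary set that does not reflect, the small continuous images of the space are Eberlein compact.

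\section{Preliminaries}

Banach spaces are real, subspaces are closed, and operators are linear and bounded. A Banach space $Z$ is \emph{Plichko} (\emph{$1$-Plichko}) if it has a Markushevich basis such that the functionals vanishing on all but countably many of its vectors form a norming ($1$-norming) subspace of $Z^*$. Being Plichko is an isomorphic property. We say that $Z$ has the \emph{separable complementation property} if each separable subspace of $Z$ lies in a complemented separable subspace.

A \emph{projectional skeleton} on $Z$ is a family $(R_t)_{t\in\Theta}$ of projections with separable ranges, indexed by a directed partially ordered set, such that
\begin{enumerate}[(a)]
\item $Z=\bigcup_t R_tZ$, and $R_sR_t=R_tR_s=R_s$ whenever $s\le t$;
\item if $t_0\le t_1\le\dots$ then $t=\sup_n t_n$ exists and $\bigcup_n R_{t_n}Z$ is dense in $R_tZ$.
\end{enumerate}

\begin{theorem}[Kubi\'s \cite{Ku09}]\label{skel}
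A Banach space is Plichko if and only if it has a projectional skeleton of pairwise commuting projections. It is $1$-Plichko if and only if these projections can be chosen of norm $\le 1$.
\end{theorem}

In particular, Plichko spaces have the separable complementation property. Recall that $Z$ is \emph{Asplund} if all its separable subspaces have separable duals. We use two known sources of Plichko spaces.

\begin{theorem}\label{sources}
\begin{enumerate}[(i)]
\item The space $L_1(\mu)$ is $1$-Plichko for every measure $\mu$.
\item If $Z$ is an Asplund space of density $\omega_1$, then $Z^*$ has density $\omega_1$ and is $1$-Plichko.
\end{enumerate}
\end{theorem}

For (i) see \cite{Ka00}. Part (ii) combines the theorem of Fabian and Godefroy \cite{FG88}, that the dual of an Asplund space has a projectional resolution of the identity, with the fact that a space of density $\omega_1$ having such a resolution is $1$-Plichko \cite{Ka00}.

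A family of sets is \emph{almost disjoint} if any two of its members have finite intersection. Let $\kappa$ be a regular uncountable cardinal and let $S\sub\kappa$ consist of ordinals of cofinality $\omega$. A \emph{ladder system} on $S$ is a family $(A_\delta)_{\delta\in S}$, where $A_\delta$ is a cofinal subset of $\delta$ of order type $\omega$. Then $A_\delta\cap\gamma$ is finite for $\gamma<\delta$, so the ladders are almost disjoint. We say that $S$ \emph{does not reflect} if $S\cap\beta$ is nonstationary in $\beta$ for every $\beta<\kappa$ of uncountable cofinality. For $\kappa=\omega_1$ this condition is void.

The following is \cite{MP16}, Lemma 3.4, where it is stated for $\kappa=\omega_2$. We recall the argument.

\begin{lemma}\label{disj}
If $S$ does not reflect and $\gamma<\kappa$, then there are pairwise disjoint sets $B_\delta\sub A_\delta$, $\delta\in S\cap\gamma$, such that every $A_\delta\sm B_\delta$ is finite.
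\end{lemma}

\begin{proof}
We argue by induction. To pass from $\gamma\in S$ to $\gamma+1$, remove $A_\gamma$ from the sets already chosen and put $B_\gamma=A_\gamma$. The other successor steps are trivial.

If $\gamma$ is a limit ordinal, choose a closed unbounded $C\sub\gamma$ which contains $0$ and misses $S$. (For $\gamma$ of cofinality $\omega$, use a cofinal sequence of successor ordinals.) Each $\delta\in S\cap\gamma$ lies strictly between two consecutive points $\xi<\xi'$ of $C$. Take the set assigned to $\delta$ at stage $\xi'$ and delete its elements below $\xi$.
\end{proof}

\section{On preduals of $\ell_\infty(\kappa)$}

We equip $2^\Gamma$ with the usual product measure. For $M\sub\Gamma$, let $L_1[M]$ be the subspace of $L_1(2^\Gamma)$ consisting of the functions that depend only on the coordinates in $M$. Let $E_M$ be the conditional expectation onto $L_1[M]$, so that $E_ME_N=E_{M\cap N}$.

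\begin{construction}\label{con1}
Let $\cC$ be an almost disjoint family of countably infinite subsets of an infinite set $\Gamma$. Let $\cA$ consist of the members of $\cC$ and of all finite subsets of $\Gamma$. Put
\[ L=\Bigl(\bigoplus_{A\in\cA}L_1[A]\Bigr)_{\ell_1},\qquad q:L\to L_1(2^\Gamma),\quad qx=\sum_{A\in\cA}x_A,\]
and let $X=\ker q$. We write $j_A:L_1[A]\to L$ for the embedding onto the $A$-th summand.
\end{construction}

The prototype of $X$ is the kernel of a quotient map from $\ell_1$ onto $L_1$, studied by Lindenstrauss \cite{Li64}.

Call a set $M\sub\Gamma$ \emph{admissible} if $A\cap M\in\cA$ for every $A\in\cA$. Finite sets are admissible, and so is the intersection of two admissible sets. For admissible $M$ define
\[ P_Mx=\sum_{A\in\cA}j_{A\cap M}E_Mx_A\qquad (x\in L).\]
Then $\|P_M\|\le1$, $P_MP_N=P_{M\cap N}$ and $qP_M=E_Mq$. Hence $P_M$ projects $X$ onto
\[ X_M=\{x\in X: x_A=0\text{ whenever }A\not\sub M\}.\]
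If $M$ is finite then $X_M$ is finite-dimensional.

\begin{lemma}\label{dual}
The space $X$ has density $|\cA|$, $X^*$ is isomorphic to $\ell_\infty(\cA)$, and $X^{**}$ is Plichko.
\end{lemma}

\begin{proof}
The operator $q$ maps the unit ball of $L$ onto a dense subset of the unit ball of $L_1(2^\Gamma)$. So $q^*$ is an isometry of $L_\infty(2^\Gamma)$ onto $X^\perp$. Duals of $L_1$-spaces are injective. Therefore $X^\perp$ is complemented in $L^*$, and $X^*=L^*/X^\perp$ is isomorphic to a complemented subspace of $L^*$. Since $L$ has density $|\cA|$, the injective space $L^*$ embeds into $\ell_\infty(\cA)$, necessarily as a complemented subspace.

On the other hand, the operator $X\to\ell_1(\cA\sm\{\emptyset\})$ given by $x\mapsto(\int x_A)_{A\neq\emptyset}$ has the right inverse $e_A\mapsto j_A1-j_\emptyset1$. Thus $X$ has density $|\cA|$, and $X^*$ contains a complemented copy of $\ell_\infty(\cA)$.

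The space $\ell_\infty(\cA)$ is isomorphic to the $\ell_\infty$-sum of countably many copies of itself, so Pe\l czy\'nski's decomposition method gives $X^*\simeq\ell_\infty(\cA)$. Consequently $X^{**}$ is isomorphic to $\ell_\infty(\cA)^*$, which is an $L_1$-space, and Theorem \ref{sources}(i) applies.
\end{proof}

The next lemma says that an operator cannot fix the finite parts of a set $A\in\cC$ and at the same time avoid the $A$-th summand.

\begin{lemma}\label{obs}
Let $A\in\cC$ be the union of finite sets $s_0\sub s_1\sub\dots$. If an operator $T:X\to X$ is the identity on every $X_{s_n}$, then $(Tx)_A\neq0$ for some $x\in X$.
\end{lemma}

\begin{proof}
Suppose that $(Tx)_A=0$ for all $x\in X$. For $f\in L_1[s_n]$ we have $j_Af-j_{s_n}f\in X$, so we can put
\[ uf=j_{s_n}f+T(j_Af-j_{s_n}f)\in L.\]
This does not depend on $n$, because for $m>n$ the vector $j_{s_n}f-j_{s_m}f$ lies in $X_{s_m}$ and is fixed by $T$. Hence $u$ is linear on the dense subspace $\bigcup_nL_1[s_n]$ of $L_1[A]$, and $\|uf\|\le(1+2\|T\|)\|f\|$. It extends to an operator $u:L_1[A]\to L$ such that $quf=f$ and $(uf)_A=0$ for all $f$.

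Now consider the operator
\[ w:L_1[A]\to W=\Bigl(\bigoplus_{B\in\cA\sm\{A\}}L_1[A\cap B]\Bigr)_{\ell_1},\qquad (wf)_B=E_A\bigl((uf)_B\bigr).\]
The coordinates of $wf$ add up to $E_Aquf=f$, so $w$ is an isomorphic embedding. All the sets $A\cap B$ above are finite, so $W$ is isometric to a space $\ell_1(I)$ and has the Schur property. But the Rademacher functions form a normalized weakly null sequence in $L_1[A]$, a contradiction.
\end{proof}

For the next two lemmas, let $\Gamma=\kappa$ be a regular uncountable cardinal and let $\cC=\{A_\delta:\delta\in S\}$ be a ladder system.

\begin{lemma}\label{press}
If $S$ is stationary, then $X$ is not isomorphic to a complemented subspace of a space with a projectional skeleton.
\end{lemma}

\begin{proof}
Suppose that $X\sub Z$, that $Q$ is a projection of $Z$ onto $X$, and that $(R_t)_{t\in\Theta}$ is a projectional skeleton on $Z$. By recursion on $|s|$ choose, for every finite $s\sub\kappa$, an index $t(s)$ such that $X_s\sub R_{t(s)}Z$ and $t(s')\le t(s)$ for $s'\sub s$. The range of $R_{t(s)}$ is separable and every vector of $L$ has countably many nonzero coordinates. So the set
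\[ H(s)=\{\delta\in S: (Qz)_{A_\delta}\neq0\text{ for some }z\in R_{t(s)}Z\}\]
is countable.

Fix $\delta\in S$. Let $s_n$ consist of the first $n+1$ points of $A_\delta$ and let $t=\sup_nt(s_n)$. The operator $T=QR_t|_X$ is the identity on every $X_{s_n}$. By Lemma \ref{obs}, there is $z\in R_tZ$ with $(Qz)_{A_\delta}\neq0$. As $\bigcup_nR_{t(s_n)}Z$ is dense in $R_tZ$, we get $\delta\in H(s_n)$ for some $n$. Put $\varphi(\delta)=\max s_n<\delta$.

By the pressing-down lemma, $\varphi$ takes some value $\xi$ on a stationary set. This set is covered by the sets $H(s)$ with $s\sub\xi+1$ finite. It therefore has cardinality less than $\kappa$, which is impossible.
\end{proof}

Every ordinal $\gamma<\kappa$ is an admissible set, since $A_\delta\sub\gamma$ for $\delta\le\gamma$ and $A_\delta\cap\gamma$ is finite for $\delta>\gamma$.

\begin{lemma}\label{small}
If $S$ does not reflect, then $X_\gamma$ is $1$-Plichko for every $\gamma<\kappa$.
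\end{lemma}

\begin{proof}
Take the disjoint sets $B_\delta$, $\delta\in S\cap(\gamma+1)$, from Lemma \ref{disj}. Let $\cM$ be the family of countable sets $M\sub\gamma$ such that $A_\delta\sub M$ whenever $M\cap B_\delta\neq\emptyset$. This family is closed under countable unions. Each point belongs to at most one $B_\delta$, so every countable subset of $\gamma$ is contained in a member of $\cM$.

Let $M\in\cM$. If $\delta>\gamma$ or $M\cap B_\delta=\emptyset$, then $A_\delta\cap M$ is finite. For the remaining $\delta$, of which there are countably many, $A_\delta\sub M$. Hence $M$ is admissible and $X_M$ is separable. The projections $P_M$, $M\in\cM$, commute and have norm $\le1$, and $X_\gamma=\bigcup_{M\in\cM}X_M$.

Finally, let $M$ be the union of an increasing sequence $(M_n)$ in $\cM$, and let $A\in\cA$. Then $A\cap M_n=A\cap M$ for large $n$. This is clear if $A\cap M$ is finite. Otherwise $A=A_\delta$ with $\delta\le\gamma$ and some $M_n$ meets $B_\delta$, so $A\sub M_n$. It follows that $P_{M_n}x\to P_Mx$ for every $x$. Thus $(P_M)_{M\in\cM}$ is a projectional skeleton on $X_\gamma$, and Theorem \ref{skel} applies.
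\end{proof}

The following answers Problem \ref{p1}.

\begin{theorem}\label{main1}
Let $\kappa$ be a regular uncountable cardinal and let $S\sub\kappa$ be a stationary set of ordinals of cofinality $\omega$. There is a Banach space $X$ of density $\kappa$ such that
\begin{enumerate}[(i)]
\item $X^*$ is isomorphic to $\ell_\infty(\kappa)$ and $X^{**}$ is Plichko;
\item $X$ is not Plichko, nor is it isomorphic to a complemented subspace of a space with a projectional skeleton;
\item if $S$ does not reflect, then every subspace of $X$ of density less than $\kappa$ lies in a $1$-complemented $1$-Plichko subspace.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Construction \ref{con1} to a ladder system on $S$. Then $|\cA|=\kappa$, so (i) and (ii) follow from Lemmas \ref{dual} and \ref{press} and Theorem \ref{skel}. By the regularity of $\kappa$, a subspace of density less than $\kappa$ is contained in some $X_\gamma=P_\gamma X$, so (iii) follows from Lemma \ref{small}.
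\end{proof}

\begin{remark}
For $\kappa=\omega_1$ we may take for $S$ the set of all countable limit ordinals. The spaces $X_\gamma$ are then separable. So, in ZFC, $\ell_\infty(\omega_1)$ has an isomorphic predual which has the separable complementation property but is not Plichko. Since separable spaces are Plichko, its density is the least possible.
\end{remark}

\section{On spaces all of whose duals are Plichko}

In Theorem \ref{main1} the dual of $X$ is not Plichko, and $X^{**}$ is only shown to be isomorphic to a $1$-Plichko space. We now replace the $\ell_1$-sum by a sum of James type, which keeps all the duals small.

For an ordinal $\eta\le\omega_1$, let $J_\eta$ be the Banach space of continuous functions $F:[0,\eta]\to\ell_4$ such that $F(0)=0$ and
\[ \|F\|=\sup\Bigl\{\Bigl(\sum_{i<n}\|F(\alpha_{i+1})-F(\alpha_i)\|^2\Bigr)^{1/2}: \alpha_0<\dots<\alpha_n\le\eta\Bigr\}<\infty.\]
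The space $J=J_{\omega_1}$ is a vector-valued version of Edgar's long James space \cite{Ed80}. We identify $J_\eta$ with the set of those $F\in J$ that are constant on $[\eta,\omega_1]$. A continuous function from $[0,\omega_1]$ to a metric space is constant on $[\eta,\omega_1]$ for some $\eta<\omega_1$, so $J=\bigcup_{\eta<\omega_1}J_\eta$.

Suppose that $F\in J_\eta$ vanishes at the points $0=\eta_0<\eta_1<\dots$ and on $[\sup_i\eta_i,\eta]$, and put $F_i=F\cdot1_{[\eta_i,\eta_{i+1}]}$. Then
\begin{equation}\label{est}
\sum_i\|F_i\|^2\le\|F\|^2\le2\sum_i\|F_i\|^2.
\end{equation}
The first inequality follows by concatenating partitions. For the second, an increment of $F$ across some of the points $\eta_i$ splits into at most two increments of the functions $F_i$.

Let $\cS$ be the class of Banach spaces $Z$ such that all the spaces $Z,Z^*,Z^{**},\dots$ are separable. This class is stable under isomorphisms, subspaces, quotients, duals and countable $\ell_2$-sums. Moreover, if $Y\in\cS$ and $Z/Y\in\cS$ then $Z\in\cS$.

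\begin{lemma}\label{james}
$J_\eta\in\cS$ for every $\eta<\omega_1$.
\end{lemma}

\begin{proof}
The case $\eta=\omega$ is James's classical computation, cf.\ Bellenot \cite{Be82}. Put $N=\{F\in J_\omega:F(\omega)=0\}$, so that $J_\omega\simeq N\oplus\ell_4$. The projections $F\mapsto F\cdot1_{[0,n]}$ define a Schauder decomposition of $N$ into copies of $\ell_4$. By \eqref{est}, bounded block sequences are weakly null, so the decomposition is shrinking. As $\ell_4$ is reflexive, $N^{**}$ is isomorphic to the space of all sequences $F$ with $F(0)=0$ and $\sup_n\|F\cdot1_{[0,n]}\|<\infty$. These are the sequences of finite square variation, and they converge. Hence $N^{**}\simeq J_\omega\simeq N\oplus\ell_4$, and $J_\omega\in\cS$.

We proceed by induction on $\eta$. The successor step holds since $J_{\eta+1}\simeq J_\eta\oplus\ell_4$. For a limit ordinal $\eta>\omega$, choose $0=\eta_0<\eta_1<\dots$ converging to $\eta$. Restriction to $\{\eta_n:n<\omega\}\cup\{\eta\}$ maps $J_\eta$ onto $J_\omega$; a preimage is obtained by taking a function constant on each interval $(\eta_n,\eta_{n+1}]$. By \eqref{est}, the kernel of this map is isomorphic to an $\ell_2$-sum of subspaces of the spaces $J_{\eta_{n+1}}$. Thus $J_\eta\in\cS$.
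\end{proof}

\begin{lemma}\label{duals}
If a nonseparable Banach space $X$ embeds isomorphically into $J$, then for every $n\ge1$ the $n$-th dual of $X$ is $1$-Plichko.
\end{lemma}

\begin{proof}
By Lemma \ref{james}, $X$ has density $\omega_1$ and all its separable subspaces belong to $\cS$. Let $Z$ be any space with these two properties. Then $Z$ is Asplund, so $Z^*$ is $1$-Plichko of density $\omega_1$ by Theorem \ref{sources}(ii). A separable subspace of $Z^*$ is normed by a separable subspace $Y\sub Z$, so it embeds into $Y^*\in\cS$. Hence $Z^*$ has the two properties again, and we conclude by induction.
\end{proof}

We now let all the ladders live in one countable set, as in the example of Johnson and Lindenstrauss \cite{JL74}. For $A\sub\omega$, we write $\ell_4(A)$ for the vectors in $\ell_4$ supported by $A$.

\begin{construction}\label{con2}
Put $A_n=\{0,\dots,n\}$ for $n<\omega$, and let $A_\alpha$, $\omega\le\alpha<\omega_1$, be distinct members of an almost disjoint family of infinite subsets of $\omega$. Let
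\[ X=\{F\in J: F(\omega_1)=0\text{ and }F(\alpha+1)-F(\alpha)\in\ell_4(A_\alpha)\text{ for all }\alpha<\omega_1\},\]
and let $Y=X\cap J_\omega$.
\end{construction}

\begin{lemma}\label{noscp}
No operator $T:X\to X$ with separable range is the identity on $Y$.
\end{lemma}

\begin{proof}
Suppose that $T$ is such an operator. Its range lies in $J_\delta$ for some $\delta$ with $\omega\le\delta<\omega_1$, so every $TF$ vanishes on $[\delta,\omega_1]$. Put $A=A_\delta$ and $j_\alpha r=r\cdot1_{(\alpha,\omega_1]}$. For $r\in\ell_4(A\cap A_n)$ we have $j_\delta r-j_nr\in X$, and we define
\[ ur=j_nr+T(j_\delta r-j_nr)\in J.\]
As in Lemma \ref{obs}, this does not depend on $n$, because $j_nr-j_mr\in Y$ for $m>n$. So $u$ is linear on the finitely supported vectors of $\ell_4(A)$, and $\|ur\|\le C\|r\|$ with $C=1+2\|T\|$.

For $k\in A$, let $F_k$ be the composition of the function $ue_k$ with the coordinate projection onto $\ell_4(A)$. Then
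\begin{enumerate}[(a)]
\item $\|\sum_k c_kF_k\|\le C(\sum_k|c_k|^4)^{1/4}$ for all finite sums;
\item $F_k(\delta)=e_k$;
\item for $\alpha<\delta$, the vector $F_k(\alpha+1)-F_k(\alpha)$ lies in the finite-dimensional space $\ell_4(A\cap A_\alpha)$.
\end{enumerate}
By (a), the sequence $(F_k(\alpha))_{k\in A}$ is weakly null for each $\alpha$. By (b), there is a least $\lambda\le\delta$ such that $(F_k(\lambda))_{k\in A}$ is not norm null. Clearly $\lambda>0$, and by (c) $\lambda$ is not a successor. Choose $c>0$ and an infinite $D\sub A$ such that $\|F_k(\lambda)\|\ge2c$ for $k\in D$.

Fix $n\ge1$ and put $\eps=c/(2n)$. Using the minimality of $\lambda$ and continuity at $\lambda$, choose recursively distinct $k_1,\dots,k_n\in D$ and ordinals $0=\alpha_0<\alpha_1<\dots<\alpha_n<\lambda$ such that
\[ \|F_{k_m}(\alpha_i)\|\le\eps\ \text{ for }i<m,\qquad \|F_{k_m}(\alpha)-F_{k_m}(\lambda)\|\le\eps\ \text{ for }\alpha_m\le\alpha<\lambda.\]
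The increment $F_{k_m}(\alpha_i)-F_{k_m}(\alpha_{i-1})$ has norm at most $2\eps$ if $m\neq i$, and it is within $2\eps$ of $F_{k_i}(\lambda)$ if $m=i$. So $G=\sum_{m\le n}F_{k_m}$ satisfies
\[\|G(\alpha_i)-G(\alpha_{i-1})\|\ge 2c-2n\eps=c\qquad(i=1,\dots,n).\]
Together with (a), this gives $cn^{1/2}\le\|G\|\le Cn^{1/4}$, which is false for large $n$.
\end{proof}

\begin{theorem}\label{main2}
There is a Banach space $X$ of density $\omega_1$ such that
\begin{enumerate}[(i)]
\item $X$ fails the separable complementation property, and it is not isomorphic to a complemented subspace of a Plichko space;
\item for every equivalent norm on $X$, all the spaces $X^*,X^{**},X^{***},\dots$ are $1$-Plichko.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $X$ and $Y$ from Construction \ref{con2}; the space $Y$ is separable. Suppose that $Q$ is a projection onto $X$ from a space $Z\supseteq X$ having the separable complementation property. Let $R$ be a projection on $Z$ whose range is separable and contains $Y$. Then $QR|_X$ contradicts Lemma \ref{noscp}. This proves (i). In particular $X$ is nonseparable, and (ii) follows from Lemma \ref{duals}.
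\end{proof}

\section{On unions of Radon--Nikod\'ym compacta}

A pseudometric $d$ \emph{fragments} a compact space $K$ if, for every $\eps>0$, each nonempty subset of $K$ has a nonempty relatively open subset of $d$-diameter at most $\eps$. The space $K$ is \emph{Radon--Nikod\'ym compact} if it is fragmented by a lower semicontinuous metric; see Namioka \cite{Na87} for equivalent definitions.

The notion below, the replacement of points by Cantor sets and intervals, and the argument of Lemma \ref{notrn} are adapted from \cite{AK13}. The new ingredient is the choice of intervals in Lemma \ref{int} and its use in Lemma \ref{rn}.

\begin{definition}\label{guess}
A \emph{guessing system} on a set $\Lambda$ consists of distinct, almost disjoint, countably infinite sets $C_\alpha\sub\Lambda\times\omega$ and functions $\psi_\alpha\in\omega^\omega$, $\alpha\in I$, with the following property. For every $b:\Lambda\times\omega\to\omega$ there is $\alpha\in I$ such that, for each $n$, there are infinitely many $\xi$ with $(\xi,n)\in C_\alpha$ and $b(\xi,n)\le\psi_\alpha(n)$.
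\end{definition}

\begin{lemma}\label{exists}
There is a guessing system on $[0,1]$ with $|I|=\con$.
\end{lemma}

\begin{proof}
Consider the pairs $(\psi,(D_n)_n)$, where $\psi\in\omega^\omega$ and the $D_n$ are countable subsets of $[0,1]$ having $\con$ common accumulation points. Enumerate them as $(\psi_\alpha,(D_n^\alpha)_n)$, $\alpha<\con$. Recursively choose distinct points $x_\alpha$ such that $x_\alpha$ is an accumulation point of every $D^\alpha_n$. Let $G_n^\alpha\sub D_n^\alpha$ be an infinite sequence converging to $x_\alpha$ and lying within $2^{-n}$ of $x_\alpha$, and put $C_\alpha=\bigcup_nG_n^\alpha\times\{n\}$. Every neighbourhood of $x_\alpha$ contains the first coordinates of all but finitely many points of $C_\alpha$. So the sets $C_\alpha$ are almost disjoint.

Given $b$, choose $\psi(n)$ so large that the closure of $\{\xi:b(\xi,n)\le\psi(n)\}$ has Lebesgue measure greater than $1-2^{-n-2}$. Let $D_n$ be a countable dense subset of $\{\xi:b(\xi,n)\le\psi(n)\}$. The set $\bigcap_n\overline{D_n}$ has positive measure, and each of its points outside $\bigcup_nD_n$ is an accumulation point of every $D_n$. So $(\psi,(D_n)_n)$ appears in the list, and its index is as required.
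\end{proof}

\begin{lemma}\label{int}
There are intervals $[l_n,r_n]\sub[0,1]$, $n<\omega$, a partition of $\omega$ into finite sets $F_k$, and a partition $\omega=N_1\cup N_2$, such that
\begin{enumerate}[(i)]
\item for each $k$, the intervals with $n\in F_k$ form a subdivision of $[0,1]$;
\item for $i=1,2$ there are continuous functions $\varphi_{i,m}:[0,1]\to[0,1]$, $m<\omega$, which separate the points of $[0,1]$ and satisfy $\varphi_{i,m}(l_n)=\varphi_{i,m}(r_n)$ whenever $n\in N_i$ and $n\ge m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu_1,\mu_2$ be mutually singular nonatomic probability measures on $[0,1]$, both of full support. For each $k$ there is a finite union of intervals $G_k$ with $\mu_1(G_k)<2^{-k}$ and $\mu_2([0,1]\sm G_k)<2^{-k}$. Its endpoints subdivide $[0,1]$. Enumerate the intervals of all these subdivisions, using a finite set $F_k$ of indices for the $k$-th one. Put $n\in F_k$ into $N_1$ if $(l_n,r_n)\sub G_k$, and into $N_2$ otherwise. Then $\sum_{n\in N_i}\mu_i([l_n,r_n])<\infty$ for $i=1,2$. Define
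\[ \varphi_{i,m}(t)=\mu_i\Bigl([0,t]\sm\bigcup\{[l_n,r_n]: n\in N_i,\ n\ge m\}\Bigr).\]
As $m\to\infty$, these functions converge to the strictly increasing function $t\mapsto\mu_i([0,t])$, so they separate points.
\end{proof}

\begin{construction}\label{con3}
Fix a guessing system on $\Lambda$. For $v\in\Lambda\times\omega$ let $V_v=\{v\}\times2^\omega$. For $\alpha\in I$ let
\[U_\alpha=(\{\alpha\}\times[0,1])\cup\bigcup_{v\in C_\alpha}V_v.\]
Define $h_\alpha:U_\alpha\to[0,1]$ by $h_\alpha(\alpha,t)=t$ and, for $v=(\xi,n)\in C_\alpha$, by
\[ h_\alpha(v,\sigma)=\begin{cases} l_n&\text{if }\sigma(\psi_\alpha(n))=0,\\ r_n&\text{if }\sigma(\psi_\alpha(n))=1.\end{cases}\]
We topologize the disjoint union of all the sets $V_v$ and $\{\alpha\}\times[0,1]$ as follows. Each $V_v$ is open and carries the topology of the Cantor set. A basic neighbourhood of $(\alpha,t)$ is obtained by deleting finitely many sets $V_v$ from $h_\alpha^{-1}(O)$, where $O$ is an open neighbourhood of $t$.

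This space is Hausdorff because the $C_\alpha$ are almost disjoint. The sets $V_v$ and $U_\alpha$ are compact and open, and $h_\alpha$ is continuous. Let $K$ be the one-point compactification, with the added point $\infty$. For $i=1,2$ put
\[ K_i=K\sm\bigcup\{V_{(\xi,n)}:\xi\in\Lambda,\ n\notin N_i\}.\]
Then $K_1$ and $K_2$ are closed and $K=K_1\cup K_2$.
\end{construction}

We call the sets $V_v$, $\{\alpha\}\times[0,1]$ and $\{\infty\}$ the \emph{fibres} of $K$. Functions defined on $V_v$ or $U_\alpha$ are extended by zero to $K$. We write $g_{v,j}$ for the function $(v,\sigma)\mapsto\sigma(j)$ on $V_v$.

\begin{lemma}\label{rn}
The spaces $K_1$ and $K_2$ are Radon--Nikod\'ym compact.
\end{lemma}

\begin{proof}
Fix $i$. Every nonempty $H\sub K_i$ has a nonempty relatively open subset lying in one fibre. Indeed, take $H\cap V_v$ if this is nonempty for some $v$. Failing that, take a nonempty $H\cap U_\alpha$. In the remaining case $H=\{\infty\}$.

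Let $\cF$ be a family of continuous functions $K_i\to[0,1]$ whose members have, on each fibre, only finitely many different nonconstant restrictions. The pseudometric $d_\cF(x,y)=\sup_{f\in\cF}|f(x)-f(y)|$ is lower semicontinuous on $K_i$ and continuous on each fibre. By the previous paragraph it fragments $K_i$.

We claim that the following countably many families are of this kind:
\begin{enumerate}[(a)]
\item the characteristic functions of all the sets $V_v$ and $U_\alpha$;
\item $\{g_{v,j}:v\in\Lambda\times\omega\}$, for a fixed $j$;
\item $\{\varphi_{i,m}\circ h_\alpha:\psi_\alpha|m=s\}$, for fixed $m$ and $s\in\omega^m$.
\end{enumerate}
This is clear for (a) and (b). In (c), at most one function is nonconstant on a given fibre $\{\beta\}\times[0,1]$. Consider a fibre $V_v\sub K_i$, so that $v=(\xi,n)$ with $n\in N_i$. If $n\ge m$, then all the functions in (c) are constant on $V_v$, by Lemma \ref{int}(ii). If $n<m$, then those with $v\notin C_\alpha$ vanish on $V_v$, and those with $v\in C_\alpha$ coincide on $V_v$, because $\psi_\alpha(n)=s(n)$. This proves the claim.

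Enumerate these families as $\cF_k$, $k<\omega$. Together they separate the points of $K_i$. Hence $\sum_k2^{-k}d_{\cF_k}$ is a lower semicontinuous metric that fragments $K_i$.
\end{proof}

\begin{lemma}\label{notrn}
The space $K$ is not Radon--Nikod\'ym compact.
\end{lemma}

\begin{proof}
Suppose that a lower semicontinuous metric $d$ fragments $K$. For $n\in F_k$ put $\eps_n=2^{-k}/|F_k|$. For each $v=(\xi,n)$ there is a finite binary sequence $s_v$ such that the set $\{(v,\sigma):s_v\sub\sigma\}$ has $d$-diameter at most $\eps_n$. Let $b(v)$ be the length of $s_v$, and take $\alpha$ for this $b$ as in Definition \ref{guess}.

Fix $n$. There are infinitely many $v=(\xi,n)\in C_\alpha$ with $b(v)\le\psi_\alpha(n)$. For each of them, $s_v$ does not decide the coordinate $\psi_\alpha(n)$. So there are $x_v,y_v\in V_v$ with
\[ h_\alpha(x_v)=l_n,\qquad h_\alpha(y_v)=r_n,\qquad d(x_v,y_v)\le\eps_n.\]
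The points $x_v$ converge to $(\alpha,l_n)$ and the points $y_v$ converge to $(\alpha,r_n)$. By lower semicontinuity, $d((\alpha,l_n),(\alpha,r_n))\le\eps_n$.

Summing over $n\in F_k$ and using Lemma \ref{int}(i), we get $d((\alpha,0),(\alpha,1))\le2^{-k}$ for every $k$. This is impossible, since $d$ is a metric.
\end{proof}

Lemmas \ref{exists}, \ref{rn} and \ref{notrn} give the answer to Problem \ref{p2}.

\begin{theorem}\label{main3}
There is a compact space of weight at most $\con$ which is the union of two closed Radon--Nikod\'ym compact subspaces but is not Radon--Nikod\'ym compact.
\end{theorem}

Recall that a compact space is \emph{Eberlein compact} if it embeds into some $c_0(\Gamma)$ with the pointwise topology. Such spaces are Radon--Nikod\'ym compact \cite{Na87}, and the class is stable under continuous images \cite{BRW77}. The assumption of our last result holds in the constructible universe.

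\begin{theorem}\label{main4}
Assume that $S\sub\omega_2$ is a stationary set of ordinals of cofinality $\omega$ which does not reflect, and that $\diamondsuit(S)$ holds. Then there is a union $K$ of two Radon--Nikod\'ym compacta such that $K$ is not Radon--Nikod\'ym compact, while every continuous image of $K$ of weight $\le\omega_1$ is Eberlein compact.
\end{theorem}

\begin{proof}
By $\diamondsuit(S)$ there are functions $b_\delta:\delta\times\omega\to\omega$, $\delta\in S$, such that every $b:\omega_2\times\omega\to\omega$ extends $b_\delta$ for stationarily many $\delta$. Fix a sequence $(n_j)$ in which every natural number occurs infinitely often. For $\delta\in S$ choose $\psi_\delta\in\omega^\omega$ and an increasing sequence $(p_j)$ converging to $\delta$ so that, if possible, $b_\delta(p_j,n_j)\le\psi_\delta(n_j)$ for all $j$. Put $C_\delta=\{(p_j,n_j):j<\omega\}$.

Given $b$, each function $b(\cdot,n)$ is constant on an unbounded subset of $\omega_2$. The common limit points of these subsets form a closed unbounded set. It contains some $\delta\in S$ with $b_\delta\sub b$, and for this $\delta$ the choice above was possible. So we have a guessing system on $\omega_2$. Let $K$ be given by Construction \ref{con3}. In view of Lemmas \ref{rn} and \ref{notrn}, it remains to examine the small images of $K$.

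The functions $1_{V_v}$, $g_{v,j}$, $1_{U_\delta}$ and $h_\delta$ separate the points of $K$. By the Stone--Weierstrass theorem, a continuous image of $K$ of weight $\le\omega_1$ factors, for some $\gamma<\omega_2$, through the diagonal map $\pi$ of those functions with $v\in\gamma\times\omega$ and $\delta<\gamma$. By Lemma \ref{disj}, deleting finitely many fibres $V_v$ from each $U_\delta$, $\delta\in S\cap\gamma$, gives pairwise disjoint sets $U'_\delta$. The functions
\[ 1_{V_v},\quad 2^{-j}g_{v,j},\quad 1_{U'_\delta},\quad h_\delta1_{U'_\delta}\qquad(v\in\gamma\times\omega,\ j<\omega,\ \delta\in S\cap\gamma)\]
identify the same pairs of points as $\pi$, and their diagonal map takes values in a space $c_0(\Gamma)$. So $\pi[K]$ is Eberlein compact, and so are its continuous images.
\end{proof}

\begin{remark}
Avil\'es \cite{Av05} proved that a continuous image of a Radon--Nikod\'ym compactum is Radon--Nikod\'ym compact if its weight is less than $\mathfrak b$. So the weight in Theorem \ref{main3} is optimal when $\mathfrak b=\con$, for instance under Martin's axiom. We do not know whether an example of weight $\mathfrak b$ exists in ZFC.
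\end{remark}

\end{document}
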